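\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amsfonts, amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{{\mathcal L}_\varepsilon}
\newcommand{\CL}{C({\mathcal L})}
\newcommand{\RR}{\mathbb{R}^2}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\bf A SHORT PROOF OF THE EIGENVALUE CRITERION FOR LOCAL
PERTURBATIONS OF THE LAPLACIAN ON THE PLANE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\begin{quote}\quad
{\small We give a short elementary proof of Gadyl'shin's criterion
for a small localized second-order perturbation of the planar
Laplacian to create an eigenvalue. One computation treats discrete,
embedded and zero eigenvalues together. For non-real perturbations
the half-strip at infinity excluded in the original statement must in
general be replaced by a thin sector; an example shows this.}
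\end{quote}
\medskip

\centerline{\bf 1.~INTRODUCTION}
\medskip

Weakly coupled bound states on the plane were studied by Simon [1],
who split a rank-one singularity off the free resolvent and reduced
the problem to a scalar equation. Gadyl'shin [2] obtained an equation
of this kind for an arbitrary localized second-order perturbation,
which need be neither differential nor symmetric. The main theorem of
[2] says that, away from a set receding to infinity, there is at most
one eigenvalue, and that the scalar equation detects it. A
one-dimensional periodic analogue is given in [3]. The recent works
[4], [5] treat potentials without compact support. In [4] the
potential is complex with nonzero mean, and the roots of the scalar
equation are counted by Rouch\'e's theorem.

The proof in [2] constructs a meromorphic continuation of the
perturbed resolvent and identifies its poles and residues. This
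leaves out the semiaxis $[0,\infty)$, for which two more arguments
are needed. Positive eigenvalues are excluded by Rellich's theorem and
perturbation theory for an auxiliary Dirichlet problem, and the
eigenvalue zero by means of an exterior problem for harmonic functions.

We use none of these tools. We show directly that if $-k^2$ is an
eigenvalue in a given disc, with $k$ in the {\it closed} right
half-plane, then $k\neq0$ and $k$ solves the scalar equation. A
Lipschitz estimate shows that there is at most one such solution (in
[2] this uniqueness is stated without proof). Embedded eigenvalues
then need no further work, since an eigenvalue $\lambda>0$ would give
the two solutions $\pm i\sqrt\lambda$. The rank-one splitting and the
scalar equation are taken from [1], [2]. Approaching an embedded
eigenvalue from the resolvent set is a known device in the
Birman--Schwinger principle, see [6], [7]. Our contribution is to
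combine it with uniqueness of the root up to the imaginary axis.

One point of the statement in [2] has to be corrected. For non-real
perturbations the set receding to infinity is taken there to be a
half-strip, and in this form the theorem is false. We prove it for all
perturbations with a sector of opening $O(\e)$, which is the optimal
order. For real perturbations, and for all perturbations of order at
most one, we prove it exactly as stated in [2].

Section 2 contains the statements and derives the asymptotics from the
criterion. The criterion is proved in Section 3. Section 4 gives the
counterexample and treats first-order perturbations.

\medskip
\begin{center}{\bf 2.~FORMULATION OF THE MAIN RESULT}\end{center}
\medskip

We write $\|\cdot\|$ and $\|\cdot\|_{j,G}$ for the norms of
$L_2(\RR)$ and $W_2^j(G)$, and $\langle g\rangle=\int_{\RR}g\,dx$.
Fix a bounded domain $Q\subset\RR$, and let $X\subset L_2(\RR)$
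consist of the functions supported in $\overline Q$. Consider linear
operators $\LL:W^2_{2,loc}(\RR)\to X$ satisfying
$$
\|\LL[u]\|\le \CL\,\|u\|_{2,Q}\eqno(2.1)
$$
with one constant $\CL>0$ for all small $\e>0$. In particular,
$\LL[u]$ depends only on the restriction of $u$ to $Q$. We study
$H_\e=-\Delta-\e\LL$ on the domain $W_2^2(\RR)$. The operator $\LL$ is
called {\it real} if $\im\langle\overline u\,\LL[u]\rangle=0$ for all $u$.

Let ${\bf C}$ be Euler's constant, and put
$$
\mathbb C_+=\{\re k>0\},\quad D(R)=\{\re k\ge0,\ |k|\le R\},\quad
\ell(k)=\ln k+{\bf C}-\ln2,
$$
with the principal branch of the logarithm. For $g\in X$,
$\re k\ge0$ and $k\ne0$ define
$$
A(k)g=-\frac1{2\pi}\int_{\RR}{\mathcal K}_0(k|x-y|)g(y)\,dy,\qquad
A_0(k)g=A(k)g-\frac{\ell(k)}{2\pi}\langle g\rangle,
$$
and let $A_0(0)=\Delta^{-1}$ be the convolution with
$(2\pi)^{-1}\ln|x|$. We use two classical facts about the modified
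Bessel function ${\mathcal K}_0$. First, for $k\in\mathbb C_+$ the
operator $A(k)$ equals $(\Delta-k^2)^{-1}$, that is, it multiplies
the Fourier transform by $-(|\xi|^2+k^2)^{-1}$. Second [8, 9.6.13],
$$
\begin{gathered}
-{\mathcal K}_0(k|x|)=\ell(k)+\ln|x|+N_k(x),\\
N_k(x)=\sum_{j=1}^\infty\frac{k^{2j}|x|^{2j}}{4^j(j!)^2}
\Big(\ell(k)+\ln|x|-\sum_{n=1}^j\frac1n\Big).
\end{gathered}\eqno(2.2)
$$
As in [2], set
$$
T^{(0)}_\e(k)=\LL A_0(k),\qquad
B_\e(k)=\big(I+\e T^{(0)}_\e(k)\big)^{-1}.
$$
The scalar equation of [2], for an unknown $k\ne0$, is
$$
2\pi+\e\,\ell(k)\,b_\e(k)=0,\qquad\hbox{where}\quad
b_\e(k)=\langle B_\e(k)\LL[1]\rangle.\eqno(2.3)
$$
The letter $c$ denotes various positive constants independent of $\e$ and $k$.

\medskip
{\bf Lemma 1.} {\it Let $R\ge1$. The operators $A_0(k):X\to W_2^2(Q)$
are bounded and Lipschitz in $k\in D(R)$. There is $\e_0(R)>0$ such
that for $\e<\e_0(R)$

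1) $B_\e(k)$ exists as a bounded operator in $X$ for all $k\in D(R)$,
and on $D(R)$
$$
|b_\e(k)|\le c,\qquad |b_\e(k_1)-b_\e(k_2)|\le c|k_1-k_2|;\eqno(2.4)
$$

2) equation (2.3) has at most one solution in $D(R)$, and this
solution satisfies $|k|<1/R$.}
\medskip

Introduce a sector and a half-strip:
$$
\begin{aligned}
\Omega_\e(t)&=\{\lambda:\ \re\lambda>t,\ |\im\lambda|<3\e\CL|\lambda|\},\\
\Pi_\e(t)&=\{\lambda:\ \re\lambda>t,\ |\im\lambda|<\e\CL\}.
\end{aligned}
$$

{\bf Theorem 1.} {\it There is a function $R(\e)$, tending to infinity
as $\e\to0$, such that the following holds for all small $\e$, with
$t(\e)=R(\e)^2/2$.

1) The operator $H_\e$ has at most one eigenvalue $\lambda_\e$ outside
$\Omega_\e(t(\e))$. It exists if and only if (2.3) has a solution
$k_\e\in\mathbb C_+\cap D(R(\e))$. In that case $|k_\e|<1/R(\e)$,
$\lambda_\e=-k_\e^2$, and the eigenspace is spanned by
$$
\phi_\e=A(k_\e)B_\e(k_\e)\LL[1].\eqno(2.5)
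$$

2) If $\LL$ is real, then $\Omega_\e(t(\e))$ may be replaced by the
interval $(t(\e),\infty)$.

3) If $|\im\langle\overline u\,\LL[u]\rangle|<\CL\|u\|^2$ for all
nonzero $u\in W_2^2(\RR)$, then $\Omega_\e(t(\e))$ may be replaced by
$\Pi_\e(t(\e))$.}
\medskip

{\bf Remark 1.} Theorem 1 of [2] asserts item 3) with no extra
hypothesis. It rests on Lemma 4 of [2], where the bound
$|\im\lambda|<\e\CL$ is deduced from (2.1). This deduction would
require $\|\phi\|_{2,Q}$ to be controlled by $\|\phi\|$ for
eigenfunctions $\phi$, which fails for large $\lambda$. Example 1
shows that the assertion itself fails. The correction concerns only
eigenvalues tending to infinity.
\medskip

Lemma 1 and Theorem 1 also give the explicit conditions and the
asymptotics of [2, Theorem 2], with exponentially small errors in place
of powers of $\e$. The Neumann series yields
$$
b_\e(0)=\sum_{j=0}^\infty(-\e)^j
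\big\langle(\LL\Delta^{-1})^j\LL[1]\big\rangle .
$$
When $b_\e(0)\ne0$, put $M(\e)=2\pi/(\e b_\e(0))+{\bf C}-\ln2$.

\medskip
{\bf Theorem 2.} {\it There is $\gamma>0$ such that the following
holds for small $\e$, with $\eta=e^{-\gamma/\e}$. If $\lambda_\e$
exists, then $b_\e(0)\ne0$ and $|\ln k_\e+M(\e)|\le\eta$; in particular,
$\re M(\e)>0$ and $|\im M(\e)|<\pi/2+\eta$. Conversely, $\lambda_\e$
exists if $b_\e(0)\ne0$, $\re M(\e)>0$ and $|\im M(\e)|<\pi/2-\eta$.}

{\bf Proof.} Put $\beta=-\e b_\e/(2\pi)$, so that (2.3) reads
$\beta(k)=1/\ell(k)$. For small $\e$ and $k\in D(1)\setminus\{0\}$,
estimates (2.4) give
$$
|\beta(k)|,\ |\beta(0)|\le c\e,\qquad
|\beta(k)-\beta(0)|\le|k|\le ce^{-|\ell(k)|}.
$$
Observe that if $|z|\ge1/(c\e)$ and $|w-1/z|\le ce^{-|z|}$, then, for
small $\e$, we have $|w|\ge1/(2|z|)$ and hence
$$
|1/w-z|\le2c|z|^2e^{-|z|}\le\eta\eqno(2.6)
$$
with $\gamma=1/(2c)$. Taking $z=\ell(k_\e)$ and $w=\beta(0)$ proves
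the first assertion.

For the converse take $z=1/\beta(0)={\bf C}-\ln2-M(\e)$. Then
$|z|\ge1/(c\e)$, $\re z<0$ and $|\im z|<\pi/2-\eta$. So each point of
the disc $|\zeta-z|\le\eta$ has the form $\zeta=\ell(k)$ with
$k\in\mathbb C_+\cap D(1)$ and $|k|\le ce^{-|z|}$. By (2.6) with
$w=\beta(k)$, the continuous map $\ell(k)\mapsto1/\beta(k)$ sends this
disc into itself. By Brouwer's theorem it has a fixed point, which
gives a solution of (2.3). \hfill$\square$

\medskip
\begin{center}{\bf 3.~PROOF OF THEOREM 1}\end{center}
\medskip

{\bf Proof of Lemma 1.} Let $G$ be any disc. For $j\ge1$ the functions
$|x|^{2j}$ and $|x|^{2j}\ln|x|$ have $W_2^2(G)$-norms at most $c^j$.
The functions $k^{2j}$ and $k^{2j}\ell(k)$ have Lipschitz constants at
most $c^j$ on $D(R)$. Hence (2.2), with $N_0=0$, defines a Lipschitz map
$k\mapsto N_k$ from $D(R)$ to $W_2^2(G)$. Now
$$
A_0(k)g=A_0(1)g+\frac1{2\pi}(N_k-N_1)*g,
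$$
the operator $A(1):X\to W_2^2(\RR)$ is bounded, and
$\|g\|_{L_1}\le c\|g\|$ on $X$. By Minkowski's inequality, $A_0(k)$
maps $X$ into $W^2_{2,loc}(\RR)$, and it is bounded and Lipschitz in
$k$ as an operator into $W_2^2(Q)$.

By (2.1), $T_\e^{(0)}(k)$ is therefore bounded and Lipschitz on $D(R)$,
uniformly in $\e$. For small $\e$ the same is true of $B_\e(k)$, by the
Neumann series. Since $\|\LL[1]\|\le c$, item 1) follows.

A solution $k\in D(R)$ of (2.3) satisfies $|\ell(k)|\ge2\pi/(c\e)$, so
$|k|<1/R$ for small $\e$. Let $k_1,k_2$ be solutions with
$|k_2|\le|k_1|$, and put $\ell_j=\ell(k_j)$, $z=\ell_2-\ell_1$. Then
$k_2=k_1e^z$ and $\re z\le0$, so $|e^z-1|\le\min(2,|z|)$ and
$$
|\ell_2|\,|k_2-k_1|\le(|\ell_1|+|z|)\,|k_1|\,|e^z-1|
\le|k_1|\,(|\ell_1|+2)\,|z|.
$$
By (2.3) and (2.4),
$$
2\pi|z|=\e\,|\ell_1\ell_2|\,|b_\e(k_2)-b_\e(k_1)|
\le c\e\,|k_1|\,|\ell_1|\,(|\ell_1|+2)\,|z|.
$$
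The function $|k|\,|\ell(k)|\,(|\ell(k)|+2)$ is bounded on
$D(R)\setminus\{0\}$. Thus $z=0$ for small $\e$. \hfill$\square$

\medskip
{\bf Lemma 2.} {\it Let $\e<\e_0(R)$ and $k\in D(R)$. Then $-k^2$ is an
eigenvalue of $H_\e$ if and only if $k\in\mathbb C_+$ and $k$ solves
(2.3). The eigenspace is then spanned by $A(k)B_\e(k)\LL[1]$.}

{\bf Proof.} Let $H_\e\phi=-k^2\phi$ with $\phi\ne0$, and put
$$
g=(\Delta-k^2)\phi=-\e\LL[\phi]\in X.
$$
Here $g\ne0$, because $|\xi|^2+k^2\ne0$ for almost every $\xi$. For
$s>0$ the Fourier transform of $A(k+s)g$ is
$$
\frac{k+i|\xi|}{k+s+i|\xi|}\cdot\frac{k-i|\xi|}{k+s-i|\xi|}\;
\widehat\phi(\xi).
$$
Since $\re k\ge0$, both fractions have modulus at most $1$, and they
tend to $1$ almost everywhere as $s\to0$. By dominated convergence,
$A(k+s)g\to\phi$ in $W_2^2(\RR)$. Also $A_0(k+s)g\to A_0(k)g$ in
$W_2^2(Q)$, since $A_0$ is continuous on $D(R+1)$. The difference of
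these two functions is the constant $\ell(k+s)\langle g\rangle/(2\pi)$.
Hence there is a finite limit
$$
a=\lim_{s\to0}\frac{\ell(k+s)}{2\pi}\langle g\rangle,
\qquad\hbox{and}\qquad \phi=a+A_0(k)g\quad\hbox{on }Q.\eqno(3.1)
$$
Applying $-\e\LL$ to the last equality gives
$g=-\e a\LL[1]-\e T^{(0)}_\e(k)g$, that is,
$$
g=-\e a\,B_\e(k)\LL[1].\eqno(3.2)
$$
Thus $a\ne0$. A finite nonzero limit in (3.1) is possible only if
$k\ne0$, and then
$$
2\pi a=\ell(k)\langle g\rangle=-\e a\,\ell(k)\,b_\e(k).
$$
So $k$ solves (2.3). If $\re k=0$, the same argument applies to
$-k\in D(R)$ and produces a second solution, contrary to Lemma 1.
Therefore $k\in\mathbb C_+$ and $\phi=A(k)g$, which has the required
form by (3.2).

Conversely, let $k\in\mathbb C_+$ solve (2.3), and put
$g=B_\e(k)\LL[1]$, $\phi=A(k)g\in W_2^2(\RR)$. Then
$\e\ell(k)\langle g\rangle=-2\pi$, so $g\ne0$, $\phi\ne0$, and
$$
(\Delta-k^2+\e\LL)\phi=g+\e T_\e^{(0)}(k)g
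+\frac{\e\ell(k)\langle g\rangle}{2\pi}\LL[1]=\LL[1]-\LL[1]=0.
\eqno\square
$$

{\bf Lemma 3.} {\it Let $\delta=\e\CL\le1/8$. Every eigenvalue of $H_\e$
with $|\lambda|\ge1$ satisfies $|\im\lambda|<3\delta|\lambda|$ and
$\re\lambda>|\lambda|/2$.}

{\bf Proof.} Let $\phi$ be an eigenfunction with $\|\phi\|=1$, and put
$g=(\Delta+\lambda)\phi=-\e\LL[\phi]$. By (2.1) and Plancherel's theorem,
$$
\|g\|\le\delta\|(1-\Delta)\phi\|=\delta\|(1+\lambda)\phi-g\|
\le2\delta|\lambda|+\delta\|g\|.
$$
Using Plancherel's theorem once more, we obtain
$$
{\rm dist}\,(\lambda,[0,\infty))\le\|g\|<3\delta|\lambda|<|\lambda|/2,
$$
which implies both inequalities. \hfill$\square$

\medskip
{\bf Proof of Theorem 1.} We may assume that the numbers $\e_0(n)$,
$n=2,3,\dots$, decrease to zero and that $\e_0(2)\CL\le1/8$. Let
$R(\e)$ be the largest $n$ with $\e<\e_0(n)$. By Lemma 3, all
eigenvalues with $|\lambda|>R(\e)^2$ lie in $\Omega_\e(t(\e))$. The
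others have the form $-k^2$ with $k\in D(R(\e))$ and are described by
Lemma 2. By Lemma 1 there is at most one of them, and it satisfies
$|k|<1/R(\e)$. Its modulus is thus less than $t(\e)$, so it lies outside
each of the three excluded sets. This proves 1). Items 2) and 3)
follow from the identity
$\im\lambda=-\e\im\langle\overline\phi\,\LL[\phi]\rangle$ for a
normalized eigenfunction $\phi$. \hfill$\square$

\medskip
\begin{center}{\bf 4.~EXAMPLES}\end{center}
\medskip

{\bf Example 1.} We show that the sector cannot in general be replaced
by a half-strip. Take real functions $\chi_\pm\in C_0^\infty(Q)$ with
disjoint supports and $\|\chi_\pm\|=1$. For $\e<1$ choose any
$n\ge1/\e$ and put
$$
\phi_\pm=e^{inx_1}\chi_\pm,\qquad\lambda_\pm=n^2(1\pm i\e),
$$
$$
g_\pm=(\Delta+\lambda_\pm)\phi_\pm
=e^{inx_1}\big(\Delta\chi_\pm+2in\,\partial_1\chi_\pm
\pm i\e n^2\chi_\pm\big).
$$
Then $\|g_\pm\|\le c\e n^2$ and
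$\|\Delta\phi_\pm\|\ge\|\nabla\phi_\pm\|^2\ge n^2$. Hence the operator
$$
\LL[u]=-\frac1\e\sum_\pm
\frac{\langle\Delta u\;\overline{\Delta\phi_\pm}\rangle}
{\|\Delta\phi_\pm\|^2}\,g_\pm
$$
satisfies (2.1) with a constant independent of $\e$ and $n$. Since
$\e\LL[\phi_\pm]=-g_\pm$, we have $H_\e\phi_\pm=\lambda_\pm\phi_\pm$.

Here $|\im\lambda_\pm|\ge1/\e$. So for small $\e$ there are two
eigenvalues outside $\Pi_\e(t)$, whatever $t$ is. Moreover $\LL[1]=0$,
so (2.3) has no solution. With the half-strip, therefore, both the
uniqueness and the criterion fail. As $|\im\lambda_\pm|=\e\re\lambda_\pm$,
they also fail with any sector of opening $o(\e)$.

\medskip
{\bf Example 2.} Suppose that $\|\LL[u]\|\le c\|u\|_{1,Q}$. This covers
bounded complex potentials, first-order differential operators, and the
operators of Examples 1--3 in [2]. We claim that for small $\e$ there
are no eigenvalues with $|\lambda|\ge1$. Item 1) of Theorem 1 then holds
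with no excluded set at all, and in particular in the form stated in
[2]. The argument uses Agmon's reduction to one dimension [9, Appendix A].

Let $\phi$ be an eigenfunction with $|\lambda|\ge1$, let
$g=(\Delta+\lambda)\phi=-\e\LL[\phi]$, and let
$\overline Q\subset G=(-d,d)^2$. If $w\in W_2^1(\mathbb R)$ and
$w'-\nu w=h$ with $\nu\in\mathbb C$, then $\sup|w|\le\|h\|_{L_1}$. To
see this, integrate $(e^{-\nu x}w)'$ over a half-line on which
$e^{-\nu x}$ is bounded. For almost every $\xi_2$, the Fourier
transforms $v,h$ of $\phi,g$ in $x_2$ satisfy $v''-\mu^2v=h$ with
$\mu^2=\xi_2^2-\lambda$. Taking $w=v'\pm\mu v$ gives
$\sup|v'|\le(2d)^{1/2}\|h\|_{L_2}$. We square, integrate over
$|x_1|<d$ and $\xi_2\in\mathbb R$, and repeat with the variables
exchanged. The result is $\|\nabla\phi\|_{L_2(G)}\le c\|g\|$, with $c$
independent of $\lambda$.

Take a real $\chi\in C_0^\infty(G)$ equal to $1$ on $Q$. Integration by
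parts gives
$$
\lambda\|\chi\phi\|^2=\langle\chi^2\overline\phi\,g\rangle
+\|\chi\nabla\phi\|^2
+2\langle\chi\overline\phi\,\nabla\chi\cdot\nabla\phi\rangle .
$$
Hence $\|\chi\phi\|^2\le c\|g\|\,(\|\chi\phi\|+\|g\|)$, and so
$\|\phi\|_{1,Q}\le c\|g\|$. It follows that $\|g\|\le c\e\|g\|$. For
small $\e$ this forces $g=0$ and thus $\phi=0$, a contradiction.

\medskip
\centerline{\bf References}
\medskip

\noindent [1] {\it B.~Simon.} Ann. Phys. 1976. V.~97. P.~279--288.

\noindent [2] {\it R.~R.~Gadyl'shin.} On local perturbations of
Schr\"odinger operator on plane. arXiv:math-ph/0208025. Journal version:
Theor. Math. Phys. 2004. V.~138. P.~33--44. Our numbering and comments
refer to the arXiv text.

\noindent [3] {\it D.~Borisov, R.~Gadyl'shin.} On spectrum of a periodic
operator with a small localized perturbation. arXiv:math/0609195.

\noindent [4] {\it J.~Behrndt, M.~Holzmann, P.~Siegl, N.~Weber.} Weak
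coupling for Schr\"odinger operators with complex potentials.
arXiv:2512.01941.

\noindent [5] {\it J.~Behrndt, P.~Siegl, N.~Weber.} Revisiting the weak
coupling phenomenon for two-dimensional Schr\"odinger operators.
arXiv:2604.19284.

\noindent [6] {\it R.~L.~Frank, B.~Simon.} J. Spectr. Theory. 2017.
V.~7. P.~633--658.

\noindent [7] {\it M.~Hansmann, D.~Krej\v{c}i\v{r}\'{\i}k.} The abstract
Birman--Schwinger principle and spectral stability. arXiv:2010.15102.

\noindent [8] {\it M.~Abramowitz, I.~A.~Stegun.} Handbook of mathematical
functions. Washington: National Bureau of Standards, 1964.

\noindent [9] {\it S.~Agmon.} Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4).
1975. V.~2. P.~151--218.

\end{document}
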